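# Monodromy of pluri-tangent hyperplanes to canonical curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the hyperplanes having prescribed orders of contact with a general canonical curve of genus $g\ge 3$, by describing their limits along every divisor of $\mathcal M_g$. We prove that (i) when they are finitely many, their monodromy group is the full symmetric group, the only exception being the hyperplanes that cut out the odd theta characteristics, and (ii) when they are infinitely many, they form an irreducible variety.

## Introduction

Let $C\subset\mathbf P^{g-1}$ be a general canonical curve of genus $g\ge3$, and let $\mu=(m_1,\dots,m_n)$ be a partition of $2g-2$. Denote by $V_\mu(C)\subset|K_C|$ the locus of hyperplane sections $\sum m_ip_i$, where the $p_i$ are distinct points. It is non-empty exactly when $n\ge g-1$, and it then has dimension $n-g+1$ [Ge]. We answer the following question.

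**Question A.** *If $n=g-1$, how are the points of $V_\mu(C)$ permuted when $C$ moves in $\mathcal M_g$? If $n\ge g$, is $V_\mu(C)$ irreducible?*

For $n=g-1$, the number $N(\mu)$ of points of $V_\mu(C)$ is given by de Jonquières' formula of 1866; see [Un, Fa] for its enumerative validity in general. The monodromy group is the Galois group of this enumerative problem, in the sense of Jordan and Harris [Ha].

To our knowledge, this group has been determined for only two partitions in each genus. For $\mu=(2^{g-1})$ the solutions are the odd theta characteristics, such as the $28$ bitangents of a plane quartic, and the group is classically $\mathrm{Sp}_{2g}(\mathbf F_2)$. For $\mu=(g,1^{g-2})$ they are the Weierstrass points, and Eisenbud and Harris [EH] proved that the group is symmetric. We settle all the other cases.

**Theorem B.** *Let $g\ge3$, and let $\mu\neq(2^{g-1})$ be a partition of $2g-2$ with $g-1$ parts. The monodromy group of $V_\mu(C)$ over $\mathcal M_g$ is the full symmetric group $\mathfrak S_{N(\mu)}$.*

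For instance, a general sextic of genus $4$ in $\mathbf P^3$ has $324$ osculating planes that are tangent to it at a second point, and their Galois group is $\mathfrak S_{324}$.

**Theorem C.** *Let $g\ge3$, and let $\mu$ be a partition of $2g-2$ with at least $g$ parts. For a general curve $C$ of genus $g$, the variety $V_\mu(C)$ is irreducible.*

Kontsevich and Zorich [KZ] classified the components of the strata of canonical divisors when the curve is allowed to vary. Their theorem gives the transitivity of the monodromy in Theorem B, and its transitivity on the components of $V_\mu(C)$ in Theorem C. Calderon and Salter [CS] showed that, for $g\ge5$, these strata stay connected over Teichmüller space. Neither result prevents a stratum from mapping to $\mathcal M_g$ through an intermediate *branched* cover.

To exclude such a cover, we control the limits of the pluri-tangent hyperplanes along all divisors of $\mathcal M_g$. For Weierstrass points, the branch divisors were studied by Diaz [Di] and Cukierman [Cu]. In general, ramification only occurs at hyperplane sections whose distinct points fail to span the hyperplane. The main step is that such a section is almost always unique.

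**Theorem D.** *Let $C$ be a very general member of an irreducible divisor of $\mathcal M_g$. Let $D_1\ne D_2$ be effective canonical divisors on $C$ with $h^0\bigl(K_C-(D_i)_{\rm red}\bigr)\ge2$. Then $D_i=2A_i+Z$, where $Z\geq 0$ and $A_1,A_2$ are two fibres of a map $C\to\mathbf P^1$.*

The proof turns two such divisors into a plane curve with too many moduli. The bound on the number of moduli follows the method of Arbarello and Cornalba [AC].

In §2 we describe the strata locally and prove this bound. Section 3 lists the known results that we use. In §4 we prove Theorem D and compute the local monodromies. These are transpositions except in two situations, which we treat by degenerating to a subcanonical point (§5) and to a curve with an elliptic tail (§6). Theorems B and C are proved in §7.

## 1 – Conventions

The ground field is $\mathbf C$, and $g\ge3$. We regard $\mathcal M=\mathcal M_g$ as a smooth orbifold, whose fundamental group is the mapping class group $\mathrm{Mod}_g$. Local computations take place in Teichmüller space, where the cotangent space at $C$ is $H^0(2K_C)$. A *form* is a holomorphic $1$-form.

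We let $\mathcal P\to\mathcal M$ be the bundle with fibres $|K_C|$, and $\mathcal P(\nu)\subset\mathcal P$ the stratum of divisors of type $\nu$. We let $X_\mu$ be the normalization of the closure of $\mathcal P(\mu)$. The projection $\pi:X_\mu\to\mathcal M$ is proper.

The *generic curve* of an irreducible algebraic family is a very general member. As an abstract scheme, it is isomorphic to the geometric generic fibre. Any finite collection of forms and rational functions on it therefore spreads out, with the identities it satisfies, over a variety étale over the base. We do this tacitly, and shrink the base so that zeros and poles form disjoint sections with constant multiplicities.

Let $X\to\mathcal M$ be proper, dominant and generically finite, with $X$ normal and irreducible. It is finite over the general point of any irreducible divisor $B$. The *local monodromy* around $B$ is the permutation induced by a small loop around $B$. It has one cycle for each point of $X$ over a general point of $B$, whose length is the ramification index.

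## 2 – The strata and their conormal spaces

### 2.1 – Local structure

If $\nu$ has $l$ parts, then $\mathcal P(\nu)$ is smooth of dimension $2g-2+l$. Let $(C,\sum\nu_ax_a)$ be one of its points, and represent nearby points of $\mathcal P$ by forms with a chosen period equal to $1$. By [KZ, §5], there is a coordinate $z$ near $x_a$, depending holomorphically on the point of $\mathcal P$, in which the form is

$$\bigl(z^{\nu_a}+c_{a,2}z^{\nu_a-2}+\dots+c_{a,\nu_a}\bigr)\,dz.\tag{2.1}$$

The $c_{a,j}$ are part of a local coordinate system $(c,y)$ on $\mathcal P$, and $\mathcal P(\nu)=\{c=0\}$.

An infinitesimal change of $z$ alters $z^{\nu_a}dz$ by a multiple of $z^{\nu_a-1}dz$. Hence, if $C$ is fixed and the form moves in the direction $\beta\in H^0(K_C)$, then

$$\beta\equiv\sum\nolimits_j\dot c_{a,j}\,z^{\nu_a-j}dz\pmod{z^{\nu_a-1}dz}.\tag{2.2}$$

The points of $X_\mu$ over $(C,\sum\nu_ax_a)$ correspond to the ways of distributing the parts of $\mu$ among the $x_a$, so that those given to $x_a$ add up to $\nu_a$. Equal parts are not distinguished. For such a distribution, set
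$$V_a=\Bigl\{(z_i):\sum m_iz_i=0\Bigr\},$$
where $i$ runs over the parts given to $x_a$. Locally, $X_\mu$ is the quotient of $\prod_aV_a\times\mathcal P(\nu)$ by the permutations of equal parts given to the same point. The map to $\mathcal P$ is obtained by equating the polynomial in (2.1) with $\prod(z-z_i)^{m_i}$. Thus $c_{a,j}$ is homogeneous of degree $j$ on $V_a$, and

$$c_{a,2}=-\tfrac12\sum m_iz_i^2,\qquad c_{a,3}=-\tfrac13\sum m_iz_i^3.\tag{2.3}$$

### 2.2 – Conormal spaces

The next two statements are standard (compare [Po]). We prove them in the form that we need.

**Lemma 2.1.** *Consider a family of pointed curves $(C,S)$, and the Kodaira–Spencer class $\kappa\in H^1(T_C(-S))$ of a tangent vector $v$ to the base. Let $\eta\in H^0(K_C)$.*

*(i) If the family carries a form $\omega$ with divisor supported on $S$, then $\kappa$ annihilates $\omega\,d(\eta/\omega)$.*

*(ii) If it carries a function $t$ with divisor supported on $S$, then $\kappa$ annihilates $\eta\,dt/t$.*

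*Proof.* Choose local lifts $v_i$ of $v$ along $C$, tangent to the marked sections. Then $\kappa$ is the class of $w_{ij}=v_i-v_j$.

The contraction of $\eta\,dt/t$ with $w_{ij}$ is the coboundary of the holomorphic cochain $(v_it/t)\eta$. This proves (ii).

For (i), set $f=\eta/\omega$, and let $\beta_i$ be the Lie derivative of $\omega$ along $v_i$. It is divisible by $\omega$, so $f\beta_i$ is holomorphic. We have
$$(\iota_{w_{ij}}\omega)\,df=d(\iota_{w_{ij}}\eta)-(f\beta_i-f\beta_j).$$
This is zero in $H^1(K_C)$, because $d:H^1(\mathcal O_C)\to H^1(K_C)$ vanishes. ∎

For a non-zero form $\omega$ with divisor $\sum\nu_ax_a$, set
$$F(\omega)=H^0\Bigl(C,\sum(\nu_a-1)x_a\Bigr).$$

**Corollary 2.2.** *The conormal space of $\mathcal P(\nu)$ in $\mathcal M_{g,l}$ is $\{\omega\,d(\eta/\omega):\eta\in H^0(K_C)\}$. The covectors of $\mathcal M$ whose pull-back to $\mathcal P(\nu)$ vanishes at $(C,\operatorname{div}\omega)$ are the $\omega\,df$ with $f\in F(\omega)$.*

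*Proof.* Ordering the zeros embeds $\mathcal P(\nu)$ locally in $\mathcal M_{g,l}$, with codimension $g-1$. The space in the statement has dimension $g-1$, and is conormal by Lemma 2.1. Its element $\omega\,d(\eta/\omega)$ is holomorphic exactly when $\eta$ vanishes at all the $x_a$. ∎

### 2.3 – A bound on the number of moduli

**Lemma 2.3.** *Let $C$ be the generic curve of a family with more than $g$ moduli. Let $f,f'$ be non-constant functions and $\eta,\eta'$ non-zero forms on $C$, such that*
$$\eta\,\frac{df}{f}=\eta'\,\frac{df'}{f'}.$$
*Then $\mathbf C(f,f')$ is a proper subfield of $\mathbf C(C)$.*

*Proof.* Spread out the data. Given a tangent vector $v$ to the base, choose local lifts $\tilde v$ tangent to the zeros and poles of $f$ and $f'$, and set
$$\theta(v)=\frac{\tilde vf}{f}\,\eta-\frac{\tilde vf'}{f'}\,\eta'.$$
This is holomorphic. Two lifts differ by a vertical vector field, so by hypothesis $\theta(v)$ does not depend on the lift. We thus get a linear map $v\mapsto\theta(v)\in H^0(K_C)$.

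Let $P(f,f')=0$ be the irreducible equation of the image of $(f,f')$. Its coefficients are functions on the base, and we may assume that its bidegree is constant. Suppose $\theta(v)=0$. Near a general point of $C$, choose the lift with $\tilde vf=0$. Then $\tilde vf'=0$ as well, so $(vP)(f,f')=0$. Hence $vP$ is a scalar multiple of $P$.

The map from the base to the projective space of equations therefore has rank at most $g$. If $(f,f')$ were birational onto its image, $P$ would determine $C$, and the family would have at most $g$ moduli. ∎

## 3 – Auxiliary results

**Theorem 3.1** ([KZ]). *Only $\mathcal P(2g-2)$ and $\mathcal P(g-1,g-1)$ have a component consisting of hyperelliptic curves. If $\nu$ has an odd part, $\mathcal P(\nu)$ has exactly one non-hyperelliptic component. If all parts are even, it has exactly one non-hyperelliptic component on which the theta characteristic $D/2$ is odd.*

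We call this distinguished component the *main component*. A stratum with a part equal to $1$ is irreducible. If $\nu$ has $g-2$ parts, a component other than the main one is either an even component of $\mathcal P(4,2^{g-3})$, or the hyperelliptic component of $\mathcal P(3,3)$. The image of the latter in $\mathcal M_4$ has codimension $2$.

**Theorem 3.2** ([Bu, Theorem 2.1]). *A general point $(C,(2g-2)x)$ of the main component of $\mathcal P(2g-2)$ satisfies $h^0((g-1)x)=1$.*

For $g=3$, this only says that $C$ is not hyperelliptic. We fix such a point $\mathfrak p\in\mathcal P$. By §2.1, every stratum has $\mathfrak p$ in its closure. By semicontinuity:

$(\ast)$ *For $(C,D)$ near $\mathfrak p$, every effective divisor of degree $g-1$ supported on $D$ has $h^0=1$.*

In particular, the points of any stratum near $\mathfrak p$ lie on its main component.

**Theorem 3.3.** *(i)* ([CS]) *If $g\ge5$ and the parts of $\mu$ have greatest common divisor $1$, then $\pi_1(\mathcal P(\mu))\to\mathrm{Mod}_g$ is surjective.*

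*(ii)* ([Pa]) *For $g\ge3$, the group $\mathrm{Mod}_g$ has no proper subgroup of index at most $4g+4$.*

*(iii)* ([EH]) *The monodromy group of the $g^3-g$ Weierstrass points of a general curve is symmetric; that is, Theorem B holds for $\mu=(g,1^{g-2})$.*

We use (iii) only for $g=3$ and $g=4$.

Finally, let $e_j$ denote the elementary symmetric functions. For $n=g-1$, de Jonquières' formula [ACGH, p. 359] reads

$$N(\mu)=\frac{m_1\cdots m_n}{|\mathrm{Aut}\,\mu|}\sum_{j=0}^{g-1}(-1)^{g-1-j}\frac{g!}{g-j}\,e_j(\mu).$$

It gives $N(3,1)=24$, $N(4,1,1)=60$ and $N(3,2,1)=324$.

## 4 – Limits along a divisor

In this section $B\subset\mathcal M$ is an irreducible divisor, $C$ is its generic curve, $T$ is a local equation of $B$, and $Q=dT\in H^0(2K_C)$.

By the Riemann–Hurwitz formula, curves of genus $g$ covering a curve of smaller positive genus have at most $2g-2$ moduli. As $3g-4>2g-2$, every field strictly between $\mathbf C$ and $\mathbf C(C)$ is rational. Moreover, Lemma 2.3 applies to $C$.

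### 4.1 – Critical forms

Any non-zero form $\omega$ on $C$ spreads out over $B$. By Corollary 2.2,

$$\omega\,df\in\mathbf C\,Q\qquad\text{for all }f\in F(\omega).\tag{4.1}$$

**Definition 4.1.** The form $\omega$, or its divisor, is *critical* if $F(\omega)\neq\mathbf C$. In that case $F(\omega)=\langle1,f\rangle$ with $\omega\,df=Q$. It is *exceptional* if $t^2\omega$ is holomorphic for some non-constant function $t$.

An exceptional form is critical, since $t\in F(\omega)$.

**Lemma 4.2.** *Let $\omega$ be critical, with $F(\omega)=\langle1,f\rangle$. Let $L\supset\mathbf C(f)$ be a proper subfield of $\mathbf C(C)$, and suppose that $W=L\omega\cap H^0(K_C)$ has dimension at least $3$. Then $L=\mathbf C(f)$ and $W=\langle\omega,f\omega,f^2\omega\rangle$. In particular $\omega$ is exceptional.*

*Proof.* Write $L=\mathbf C(t)$, and let $\Delta$ be the largest divisor on $\mathbf P^1$ with $t^*\Delta\le\operatorname{div}\omega$. Then $W=H^0(\mathbf P^1,\Delta)\,\omega$. So $W$ has a basis $\omega_0,t\omega_0,\dots,t^s\omega_0$, where $s=\deg\Delta\ge2$.

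We have $t^i\in F(\omega_0)$ for $i\le s-1$. By (4.1), it follows that $s=2$ and that $Q$ is proportional to $\omega_0\,dt$.

Write $\omega=P(t)\omega_0$, with $\deg P\le2$. Then $df$ is proportional to $dt/P(t)$. As $df$ has no residues, $P$ is a constant or the square of a linear polynomial. In both cases $f$ has degree one as a function of $t$, and $f^2P$ is a polynomial of degree at most $2$. ∎

If $t^2\omega$ is holomorphic and $t$ is non-constant, the lemma applies to every proper subfield containing $\mathbf C(t)$. Therefore:

$$\mathbf C(t)\text{ is a maximal proper subfield, and }\ \mathbf C(t)\,\omega\cap H^0(K_C)=\langle\omega,t\omega,t^2\omega\rangle.\tag{4.2}$$

**Proposition 4.3** (Theorem D). *Let $\omega,\omega'$ be non-proportional critical forms. Then both are exceptional. If $F(\omega)=\langle1,t\rangle$, then $\omega'$ is proportional to $(t-\tau)^2\omega$ for some $\tau\in\mathbf C$.*

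*Proof.* Write $Q=\omega\,df=\omega'df'$, with $f\in F(\omega)$ and $f'\in F(\omega')$. Lemma 2.3, with $\eta=f\omega$ and $\eta'=f'\omega'$, shows that $L=\mathbf C(f,f')$ is a proper subfield. It contains $\varphi=\omega'/\omega=df/df'$. Thus $W=L\omega\cap H^0(K_C)$ contains $\omega$, $f\omega$, $\omega'$ and $f'\omega'$.

If $\dim W=2$, then $f\in\langle1,\varphi\rangle$ and $f'\in\langle1,1/\varphi\rangle$. This makes $Q$ proportional both to $\omega\,d\varphi$ and to $\omega\,d\varphi/\varphi$, which is impossible.

So Lemma 4.2 applies to both forms. We get $\omega'=P(f)\omega$, where $P$ is non-constant of degree at most $2$. Since $df'=df/P(f)$ has no residues, $P$ is a square. ∎

**Proposition 4.4.** *If $t$ is non-constant, $t^2\omega$ is holomorphic, and $\omega$ has $l$ distinct zeros, then $\deg t\ge2g-3-l$.*

*Proof.* Mark on $C$ the zeros of $\omega$ and the points of a general fibre $t^{-1}(\tau)$. As $C$ and $\tau$ vary, we get a subvariety of dimension $3g-3$ of $\mathcal M_{g,\,l+\deg t}$. Its conormal space at a general point has dimension $l+\deg t$. By Lemma 2.1, it contains
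$$U_1=\{\omega\,d(\eta/\omega):\eta\in H^0(K_C)\},\qquad U_2=\{\eta'\,dt/(t-\tau):\eta'\in H^0(K_C)\},$$
which have dimensions $g-1$ and $g$.

A non-zero element of $U_1\cap U_2$ gives a relation as in Lemma 2.3, with $f=\eta/\omega$ and $f'=t-\tau$. By (4.2), we get $\eta\in\langle\omega,t\omega,t^2\omega\rangle$. Hence $\dim(U_1\cap U_2)\le2$, and $l+\deg t\ge2g-3$. ∎

Two partitions will need separate treatment:
$$\mu_{\rm I}=(3,2^{g-3},1),\qquad\mu_{\rm II}=(4,2^{g-4},1,1).$$

**Corollary 4.5.** *Let $\omega$ be exceptional, with $l\le g-1$ distinct zeros and type different from $(2^{g-1})$. Write $\operatorname{div}\omega=2A+Z$, where $A$ is the polar divisor of $t$. Then one of the following holds:*

*(a) $Z=0$, and $\omega$ belongs to an even component of $\mathcal P(4,2^{g-3})$;*

*(b) $\omega$ has type $\mu_{\rm I}$ or $\mu_{\rm II}$, and $Z$ is the sum of its two zeros of odd order.*

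*Proof.* The stratum of $\omega$ has dimension at least $\dim B$, so $l\ge g-2$.

If $l=g-2$, Proposition 4.4 gives $Z=0$. All orders are then even, and $H^0(A)=\langle1,t\rangle$ because $H^0(A)\subset F(\omega)$. This is (a).

If $l=g-1$, it gives $\deg Z\le2$, so at most two orders are odd. The partitions of $2g-2$ with $g-1$ parts, at most two of them odd, are $(2^{g-1})$, $\mu_{\rm I}$ and $\mu_{\rm II}$. ∎

### 4.2 – Limits with distinct points of contact

From here to the end of §7.1, $\mu\ne(2^{g-1})$ has $g-1$ parts. It then has a part equal to $1$ and a part larger than $2$. The variety $X=X_\mu$ is irreducible of dimension $3g-3$. By $(\ast)$ and Corollary 2.2, $\pi$ is étale at the points of $\mathcal P(\mu)$ near $\mathfrak p$. In particular it is dominant and generically finite.

Let $R\subset X$ be an irreducible divisor dominating $B$, with ramification index $e$. Let $\omega$ be the form on $C$ at a point of $R$.

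**Proposition 4.6.** *Suppose that $R$ meets $\mathcal P(\mu)$. Then $e\le3$. If $e\ge2$ then $\omega$ is critical, and if $e=3$ it is exceptional.*

*Proof.* In suitable local coordinates, $\pi(u,y)=(u^e,y)$ and $T=u^e$. The pull-back of $dT$ is $eu^{e-1}du$. So $\omega$ is critical if $e\ge2$. More precisely, $dT$ is congruent modulo $u^{e-1}$ to a section of the conormal bundle described in Corollary 2.2.

Fix $y$. The family of curves is constant modulo $u^e$. We thus obtain $\omega(u),\eta(u)\in H^0(K_C)\otimes\mathbf C[u]/(u^{e-1})$, with $\omega(0)=\omega$ and

$$\omega(u)\,d\bigl(\eta(u)/\omega(u)\bigr)=Q.\tag{4.3}$$

Near a zero of order $m$ of $\omega$, the ratio $\omega(u)/\omega$ is a unit times $(1-p(u)/z)^m$, where $p(0)=0$.

*Suppose $e\ge3$.* Modulo $u^2$, write
$$\omega(u)=(1+uh)\,\omega,\qquad\eta(u)=\eta+u\eta_1,\qquad\eta(u)/\omega(u)=f+uf_1.$$
The function $h$ is non-constant, because $\partial/\partial u$ is a non-zero vector tangent to $|K_C|$. It has at most simple poles, located at the zeros of $\omega$, where $\eta$ vanishes. Hence $h\eta$ and $f_1\omega=\eta_1-h\eta$ are holomorphic. Equation (4.3) gives $df_1=-h\,df$, that is,
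$$(f_1\omega)\,\frac{df_1}{f_1}=(-h\eta)\,\frac{df}{f}.$$

By Lemma 2.3, $L=\mathbf C(f,f_1)$ is a proper subfield, and it contains $h$. The forms $\omega,f\omega,h\omega,fh\omega$ span a space of dimension at least $3$. By Lemma 4.2, $\omega$ is exceptional with $t=f$, and both $h$ and $th$ are polynomials of degree at most $2$ in $t$.

So $h$ is linear in $t$, and the polar divisor $A$ of $t$ is reduced. Corollary 4.5 then gives $\mu=\mu_{\rm I}$, with $A$ the sum of the triple zero and the double zeros.

*Suppose $e\ge4$.* Equation (4.3) is unchanged if we multiply $\omega(u)$ by a unit of $\mathbf C[u]/(u^{e-1})$, add a scalar multiple of $u\,\omega(u)$ to $\eta(u)$, or rescale $u$. We may thus assume $h=2t$ and $f_1=-t^2$. Modulo $u^3$, write
$$\omega(u)=\bigl((1+ut)^2+u^2k\bigr)\omega,\qquad\eta(u)=(t+ut^2)\,\omega+u^2\eta_2 .$$
Then $\eta(u)/\omega(u)=t/(1+ut)+u^2f_2$, where $f_2=\eta_2/\omega-tk$. Equation (4.3) gives $df_2=-k\,dt$.

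Expanding $(1-p(u)/z)^m$ at a zero of order $m$, we find
$$k=\frac{m-2}{m}\,t^2+O(1/z).$$
So $k$ has a double pole at the triple zero, at most simple poles at the other zeros, and no other pole. It follows that $tk\omega$ and $f_2\omega$ are holomorphic.

Lemma 2.3 and (4.2) now give $f_2\in\mathbf C(t)$, hence $k\in\mathbf C(t)$. But $k$ has a double pole at exactly one point of the reduced fibre $A$, and $\deg A\ge2$. This is a contradiction. ∎

### 4.3 – Limits in which two points of contact collide

If $R$ does not meet $\mathcal P(\mu)$, it lies over a component of a stratum $\mathcal P(\nu)$, where $\nu$ is obtained from $\mu$ by replacing two parts $m,m'$ with their sum. The pair $\{m,m'\}$ is determined by $\mu$ and $\nu$. The form $\omega$ is critical, by Riemann–Roch. We call $R$ a *collision divisor*.

By §3, the component is either the main one, or an even component of $\mathcal P(4,2^{g-3})$. In the first case $\omega$ is not exceptional, by Corollary 4.5. In the second case it is exceptional, since $h^0(\frac12\operatorname{div}\omega)\ge2$.

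**Proposition 4.7.** *For a collision divisor, $e=1$ if $m=m'$. If $m\ne m'$, then $e=2$ over the main component and $e=3$ over an even component.*

*Proof.* The pull-back of $T$ to $\mathcal P$ vanishes on $\{c=0\}$, so
$$T=\sum\gamma_{a,j}(y)\,c_{a,j}+O(c^2).$$
Its differential is non-zero, and annihilates the vectors tangent to $|K_C|$. By (2.2), the $\gamma_{a,j}$ therefore define principal parts, of order at most $\nu_a-1$ at $x_a$, whose residue pairing with $H^0(K_C)$ is zero. By Serre duality, these are the principal parts of a non-constant $f\in F(\omega)$. Explicitly, $\gamma_{a,j}$ is the coefficient of $z^{j-1-\nu_a}$ in $f$ at $x_a$.

Let $x_a$ be the zero where the collision occurs, and parametrize $V_a$ by $(m'w,-mw)$. By (2.3), $c_{a,2}$ is a non-zero multiple of $w^2$. If $m\neq m'$, then $c_{a,3}$ is a non-zero multiple of $w^3$. A local equation of $R$ is $w$ if $m\ne m'$, and $w^2$ if $m=m'$.

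On the main component, $(\ast)$ shows that $f$ has a pole of order exactly $\nu_a-1$ at $x_a$. So $\gamma_{a,2}\ne0$.

On an even component, the polar divisor of $f$ is $\frac12\operatorname{div}\omega$, by Corollary 4.5. So $\gamma_{a,2}\ne0$ at a double zero, while $\gamma_{a,2}\equiv0$ and $\gamma_{a,3}\ne0$ at the quadruple zero. The assertion follows. ∎

**Corollary 4.8.** *If the local monodromy of $X$ around $B$ is non-trivial, one of the following holds:*

*(i) it is a transposition;*

*(ii) it is a product of disjoint transpositions, each exchanging two sheets that meet along a collision divisor over a main component;*

*(iii) $\mu\in\{\mu_{\rm I},\mu_{\rm II}\}$, and it moves at most $12(g-1)$ sheets.*

*Proof.* Every ramified point over $C$ carries a critical divisor. If none of these is exceptional, they all coincide, by Proposition 4.3. Then Proposition 4.6 gives (i), or Proposition 4.7 gives (ii).

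Otherwise, Corollary 4.5 gives $\mu\in\{\mu_{\rm I},\mu_{\rm II}\}$. By Proposition 4.3, all critical divisors are of the form $2A_\tau+Z$, where $A_\tau$ is a fibre of $t$.

In case (a) of Corollary 4.5, a ramified point requires $A_\tau$ to be non-reduced. As $\deg t=g-1$, this leaves at most $4g-4$ values of $\tau$. In case (b), it requires $A_\tau$ to be non-reduced or to meet $Z$. As $\deg t=g-2$, this leaves at most $(4g-6)+2$ values. Each value gives at most one ramified point, of index at most $3$. ∎

## 5 – Degeneration to a subcanonical point

Let $G$ be the monodromy group of $X\to\mathcal M$. It is transitive. Call two sheets *equivalent* if they are equal, or exchanged by a transposition belonging to $G$. This is a $G$-invariant equivalence relation, so all classes have the same cardinality $b$. The group $G$ is symmetric if and only if there is a single class.

For two unequal parts $m,m'$ of $\mu$, let $R_{m,m'}\subset X$ be the closure of the preimage of the main component of the corresponding stratum $\mathcal P(\nu)$.

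This divisor is irreducible. Indeed, each of its components contains the unique point of $X$ over $\mathfrak p$. Near that point, $R_{m,m'}$ is the image of the hyperplanes $z_i=z_j$ with $m_i=m$ and $m_j=m'$, and the permutations of equal parts act transitively on these. By $(\ast)$, we have $\dim F(\omega)=2$ at its general point, so its image in $\mathcal M$ is a divisor.

By Proposition 4.7, two sheets meet along $R_{m,m'}$. By irreducibility, whether they are equivalent does not depend on the general point chosen.

**Proposition 5.1.** *The two sheets that meet along $R_{m,m'}$ are equivalent.*

*Proof.* Let $m_0$ be the largest part of $\mu$. If $m_0\in\{m,m'\}$, then $\nu$ has a single part equal to $m+m'$. So there is a single point of $X$ over a divisor of type $\nu$. By Proposition 4.3, no other point of the same fibre of $\pi$ is ramified. The local monodromy is then a transposition, as required.

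Now assume $m_0>m>m'$. Choose a point $\xi\in X$, lying over a point near $\mathfrak p$, at which three zeros of orders $m_0,m,m'$ have merged into one point $x_1$, and no other zeros have merged. Near $\xi$ we have $X=V_1\times\mathcal P(\nu')$, where $\nu'$ has $g-3$ parts and $V_1\cong\mathbf C^2$.

*Step 1: the map $\pi$ near $\xi$.* Let $\Sigma\subset\mathcal P$ be defined by the vanishing of all the $c_{a,j}$ except $c_{1,2}$ and $c_{1,3}$. It has dimension $3g-3$. By (2.2), a vector $\beta$ tangent to $|K_C|$ is tangent to $\Sigma$ only if $\beta$ vanishes on
$$(\nu'_1-3)x_1+\sum_{a>1}(\nu'_a-1)x_a .$$
This divisor has degree $g-1$. By $(\ast)$ and Riemann–Roch, $\beta$ is then proportional to $\omega$. So $\Sigma\to\mathcal M$ is a local isomorphism.

Use it to transport the coordinates $(c_{1,2},c_{1,3},y)$ to $\mathcal M$. Their pull-backs to $\mathcal P$ differ from $c_{1,2},c_{1,3},y$ by elements of the ideal of $\Sigma$. On $X$, such elements vanish to order at least $4$ in $z\in V_1$. Hence

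$$\pi(z,y)=\bigl(c_{1,2}(z),\,c_{1,3}(z),\,y\bigr)+O(z^4).\tag{5.1}$$

By (2.3) and the Vandermonde determinant, $c_{1,2}$ and $c_{1,3}$ have no common zero on $V_1\setminus\{0\}$. So the germ of $\pi$ at $\xi$ is finite of degree $6$. By $(\ast)$, it is ramified only along the three diagonals of $V_1$. These are branches of $R_{m_0,m}$, $R_{m_0,m'}$ and $R_{m,m'}$.

*Step 2: the six sheets are equivalent.* The monodromy of the germ is transitive on its six sheets, and is generated by loops around the images of the diagonals. The equivalence relation divides these sheets into subsets of equal size. This size is at least $2$, by the first paragraph.

Suppose there is more than one subset. Then some loop permutes the subsets non-trivially, and so moves at least four sheets. Over a very general point of the corresponding hypersurface there are thus two ramified points. By Proposition 4.3, they carry the same canonical divisor.

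This divisor has two zeros near $x_1$, and $m_0,m,m'$ can be distributed among them in two different ways. This forces $m_0=m+m'$. It also forces both points to lie on the diagonal $H$ where the zeros of orders $m$ and $m'$ coincide. So $H\to\pi(H)$ has degree $2$, and only loops around $\pi(H)$ can permute the subsets non-trivially.

By (5.1), the composite of $H\to\pi(H)$ with the projection to the coordinates $(c_{1,2},y)$ also has degree $2$. Therefore $\pi(H)$ is a graph over these coordinates, and is smooth.

The action on the subsets thus factors through the fundamental group of the complement of a smooth hypersurface germ, which is cyclic. Its generator acts on the six sheets as a product of two transpositions. It fixes a sheet, hence a subset, and this contradicts transitivity. ∎

## 6 – Degeneration to a curve with an elliptic tail

To deal with case (iii) of Corollary 4.8, we show that the classes are large. The construction is a form of the "bubbling of a handle" of [KZ].

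**Proposition 6.1.** *Let $g\ge4$ and $\mu=(\mu',2)$. Suppose that Theorem B holds for $\mu'$ in genus $g-1$. Then $N(\mu)\ge3N(\mu')$ and $b\ge N(\mu')$.*

*Proof.* Let $E$ be an elliptic curve with uniformizing parameter $\zeta$, and let $\varepsilon$ be one of its three points of order $2$. The differential $\alpha=(\wp-\wp(\varepsilon))\,d\zeta$ has a double zero at $\varepsilon$, and a double pole without residue at $0$. Near $0$, write $\alpha=d(1/v)$, with $v$ an odd local coordinate.

Let $\xi$ be a smooth point of $X_{\mu'}$, represented by $(C',\omega')$, and let $q\in C'$ be a point where $\omega'\neq 0$. Take $z=\int_q\omega'$ as a coordinate at $q$. For small $\lambda\neq0$, glue $C'$ to $E$ by the equation $zv=\lambda$. Since $dz=\lambda\,d(1/v)$, the differentials $\omega'$ and $\lambda\alpha$ glue to a form with divisor $\operatorname{div}\omega'+2\varepsilon$. This defines a holomorphic map
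$$\Phi:(\xi,q,E,\lambda)\longmapsto\Phi(\xi,q,E,\lambda)\in X_\mu.$$
Other choices of $\omega'$ and $d\zeta$ only rescale $\lambda$.

The composite $\Psi=\pi\circ\Phi$ extends over $\lambda=0$, as a map to the deformation space of the stable curve $C'\cup E$. The pull-back of the boundary is the reduced divisor $\{\lambda=0\}$. On this divisor, $\Psi$ is the map $(\xi,q,E)\mapsto(C',q,E)$. Therefore *the local degree of $\Psi$ equals that of $X_{\mu'}\to\mathcal M_{g-1}$ at $\xi$.*

Let $U$ be the open set of pairs $(C',q)$ such that $X_{\mu'}$ is étale over $C'$, and the $N(\mu')$ divisors in the fibre have type $\mu'$ and avoid $q$. For $(C',q)\in U$, we can invert $\Psi$. This gives sheets of $X_\mu$ near $C'\cup E$, indexed by the pairs $(\xi,\varepsilon)$. They are distinct, since their limits $\operatorname{div}\omega'+2\varepsilon$ are distinct. So $N(\mu)\ge3N(\mu')$.

Fix $\varepsilon$, and let $\Omega_\varepsilon$ be the corresponding set of $N(\mu')$ sheets. These sheets can be continued along any loop in $U$, with $E$ fixed. Push the loop off the boundary and off the branch locus of $\pi$. It then gives an element of $G$ which preserves $\Omega_\varepsilon$, and acts on it as the original loop acts on the fibre of $X_{\mu'}$. The fibres of $U\to\mathcal M_{g-1}$ are connected, so by hypothesis every permutation of $\Omega_\varepsilon$ arises in this way. It is thus enough to find two distinct equivalent sheets in $\Omega_\varepsilon$.

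Take for $\xi$ a general point of a divisor $R_{m,m'}$ of $X_{\mu'}$. Then $\Psi$ has local degree $2$. The map $\Phi$ sends the hypersurface $\{\xi\in R_{m,m'}\}$ into a divisor $R\subset X_\mu$ along which two unequal zeros collide. As $\Psi$ is finite, $R$ dominates a divisor of $\mathcal M$, and its ramification index is at most $2$. By Proposition 4.7, this index is $2$ and $R$ lies over a main component.

The two sheets of $\Psi$ therefore give two elements of $\Omega_\varepsilon$ that meet along $R$. They are equivalent by Proposition 5.1. ∎

## 7 – Application to the monodromy and to irreducibility

### 7.1 – The monodromy group

*Proof of Theorem B.* We argue by induction on $g$. Theorem 3.3(iii) covers $(3,1)$, which is the only case in genus $3$, and $(4,1,1)$ in genus $4$. Let $\mu$ be any other partition as in the statement.

We claim that the local monodromy around every divisor preserves each equivalence class. In case (i) of Corollary 4.8, this holds by definition. In case (ii), it follows from Proposition 5.1.

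In case (iii), we have $\mu=(\mu',2)$, where $\mu'$ is the partition $\mu_{\rm I}$ or $\mu_{\rm II}$ in genus $g-1$. Apply Proposition 6.1 repeatedly, starting from $N(3,1)=24$ or $N(4,1,1)=60$. This gives
$$b\ \ge\ N(\mu')\ \ge\ 20\cdot3^{g-4}\ >\ 6(g-1).$$
An element of $G$ that does not preserve each class moves at least $2b>12(g-1)$ sheets. This proves the claim.

Let $\mathcal M^\circ\subset\mathcal M$ be a dense open set over which $\pi$ is étale, with $X^\circ=\pi^{-1}(\mathcal M^\circ)\subset\mathcal P(\mu)$. The kernel of $\pi_1(\mathcal M^\circ)\to\mathrm{Mod}_g$ is normally generated by loops around divisors. By the claim, $\mathrm{Mod}_g$ acts on the set of classes, and this action is transitive. The stabilizer of the class of the base point contains the image of $\pi_1(X^\circ)$, which is also the image of $\pi_1(\mathcal P(\mu))$.

If $g\ge5$, Theorem 3.3(i) shows that there is a single class. If $g=4$, then $\mu=(3,2,1)$ and $b\ge24$, so there are at most $324/24<14$ classes. Theorem 3.3(ii) again shows that there is a single class. ∎

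**Remark 7.1.** The monodromy group over Teichmüller space is a normal subgroup of $G$, and it contains the transposition found in the proof of Proposition 5.1. So it is symmetric too. In particular, adjoining all the theta characteristics, or all the torsion points of the Jacobian, does not reduce the Galois group.

### 7.2 – The irreducibility of the families of pluri-tangent hyperplanes

*Proof of Theorem C.* Now $\mu$ has $n\ge g$ parts, so one of them is $1$, and $X_\mu$ is irreducible.

Let $\mu'$ be obtained by merging the $n-g+2$ largest parts of $\mu$. It has $g-1$ parts, one of which is $1$, and its largest part occurs only once. Given a divisor of type $\mu'$, assign the merged parts to its zero of largest order, and one part to each other zero. By §2.1, this defines a morphism $\mathcal P(\mu')\to X_\mu$ over $\mathcal M$.

In particular, $X_\mu$ dominates $\mathcal M$. Let $X_\mu\to Y\to\mathcal M$ be the Stein factorization. The general fibre of $X_\mu\to Y$ is connected and normal, hence irreducible. It suffices to prove that $Y=\mathcal M$.

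The map $\mathcal P(\mu')\to Y$ is dominant. By Theorem B, the monodromy of $\mathcal P(\mu')\to\mathcal M$ is primitive. So either $Y=\mathcal M$, or $\mathcal P(\mu')\to Y$ is birational. Assume the latter.

Let $B$ be the image of a divisor $R_{m,m'}$ of $X_{\mu'}$, with local equation $T$. Then $Y$ is ramified along a divisor over $B$. By Corollary 4.5 and Proposition 4.3, the generic curve of $B$ has exactly one critical divisor.

Choose an irreducible divisor $H\subset X_\mu$ dominating this ramification divisor of $Y$. The pull-back of $T$ vanishes to order at least $2$ along $H$. There are two possibilities.

- If $H$ meets $\mathcal P(\mu)$, the pull-back of $dT$ to $\mathcal P(\mu)$ vanishes along $H$.
- Otherwise, $H$ lies over a component of a stratum with $n-1$ parts. This component maps into $B$, so the pull-back of $dT$ to it vanishes identically.

In both cases, Corollary 2.2 shows that the general point of $H$ carries a critical divisor. But the general fibre of $H\to B$ has dimension $n-g+1\ge1$, and $X_\mu\to\mathcal P$ is finite. The generic curve of $B$ would then have infinitely many critical divisors, a contradiction. ∎
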